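\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathfrak H}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\sv}{\mathsf v}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp averaging of the SWE]{Sharp averaging of the stochastic wave equation in all dimensions}
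\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the average over a ball of radius $R$ of the solution to a stochastic wave equation on $\R^d$ with a Lipschitz coefficient. The Gaussian noise is white in time and has spatial covariance $\gamma$. For the Riesz kernel $|x|^{-\beta}$ we prove, in every dimension, that the total-variation distance to the normal law is $O(R^{-\beta/2})$, and we compute the limit of $R^{\beta/2}$ times this distance. These results are special cases of a bound of order $(\gamma(B_R)/R^d)^{1/2}$ and of an Edgeworth expansion in total variation, both valid for general covariances. The main tool is an energy estimate for the Malliavin derivative along adapted directions.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. This paper concerns the stochastic wave equation
\begin{equation}\label{SWE}
\frac{\partial^2u}{\partial t^2}=\Delta u+\sigma(u)\dot W,\qquad u(0,\cdot)=1,\quad \frac{\partial u}{\partial t}(0,\cdot)=0,
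\end{equation}
on $\R_+\times\R^d$. The function $\sigma$ is Lipschitz and $\sigma(1)\ne0$. We write $\sigma'$ for its derivative where this exists, and set $\sigma'=0$ elsewhere. The noise is centered and Gaussian, with
\[
\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)\gamma(x-y).
\]
Here $\gamma\neq0$ is a nonnegative and nonnegative definite tempered measure. Its spectral measure $\mu$, normalized by $\int f\,d\gamma=\int\widehat f\,d\mu$, is assumed to satisfy Dalang's condition
\begin{equation}\label{Dalang}
\Upsilon(\lambda):=\int_{\R^d}\frac{\mu(d\zeta)}{\lambda+|\zeta|^2}<\infty\qquad(\lambda>0).
\end{equation}
The main example is the Riesz kernel $|x|^{-\beta}$ with $0<\beta<2\wedge d$.

Equation \eqref{SWE} has a spatially stationary, square-integrable mild solution; see \cite{Dalang} for $d\le3$, \cite{CD} for $d\ge4$, and Section \ref{sub22} below. We are interested in
\[
F_R(t)=\int_{B_R}(u(t,x)-1)\,dx,\qquad \sigma_R^2={\rm Var}\,F_R(t),\qquad X_R=F_R(t)/\sigma_R,
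\]
where $B_R=\{|x|\le R\}$. For $d=2$ and the Riesz kernel, Bola\~nos Guerrero, Nualart and Zheng \cite{BNZ} proved a functional central limit theorem and the bound $\dtv(X_R,Z)\lesssim R^{-\beta/2}$, with $Z\sim\mathcal N(0,1)$. Two questions arise: does this bound hold in every dimension, and is it the true size of the error? We answer both.

\medskip
\noindent{\bf Notation.} (1) We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $R$ and of the running space and time variables. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

(2) $B(x,r)=x+B_r$, and $Q_x$ is the unit cube centered at $x$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|a\|_{p,U}=\big\|\,\|a\|_{L^2(U)}\big\|_p$ for a random function $a$.

(3) We put $\xi(s)=\E[\sigma(u(s,0))]$ and
\[
\Lambda_R=\gamma(B_R),\qquad \e_R=\sqrt{\frac{\Lambda_R}{R^d}},\qquad P_R=\gamma*\1_{B_R},\qquad
\omega_R=\frac{\int_{B_R}P_R^2}{\big(\int_{B_R}P_R\big)^{3/2}} .
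\]
Lemma \ref{Lcov} gives $\omega_R\asymp\e_R$. The condition $\e_R\to0$ is equivalent to $\mu(\{0\})=0$, that is, to spatial ergodicity of the noise \cite{CKNP21}.

(4) We say that {\bf(H)} holds if at least one of the following does:
\begin{itemize}
\item[(H1)] $\sup_{s\le T}\|\sigma(u(s,0))\|_p<\infty$ for all finite $p$ and $T$;
\item[(H2)] $d\ge4$ and $\displaystyle\sum_{k\in\Z^d\cap B_R}\ \sup_{y\in\R^d}\int_{Q_k}|y-z|^{2-d}\gamma(dz)\lesssim\Lambda_R$ for $R\ge1$.
\end{itemize}

\begin{remark}\label{remH}
Condition (H1) is \emph{automatic when $d\le3$} \cite{Dalang}. It holds in any dimension if $\sigma$ is bounded, or affine \cite{CD}. Condition (H2) involves $\gamma$ alone. Each summand is finite by \eqref{Dalang} and positive definiteness, and it is $\lesssim\sup_{Q_k}\gamma$ if $\gamma$ has a bounded density on $Q_k$. So (H2) holds if $\gamma$ has a radial nonincreasing density outside a compact set. In particular, \emph{the Riesz kernel satisfies {\rm(H)} for all $d$, $\beta$ and $\sigma$}.
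\end{remark}

Our first result is the upper bound.

\begin{theorem}\label{T1}
Fix $t>0$. Then $\sigma_R>0$ for every $R>0$, and $\sigma_R^2\asymp R^d\Lambda_R$ for large $R$.
\begin{itemize}
\item[(i)] If $\e_R\to0$, then $\dtv(X_R,Z)\to0$ as $R\to\infty$.
\item[(ii)] If {\rm(H)} holds, then $\dtv(X_R,Z)\lesssim\e_R$ for $R\ge1$.
\end{itemize}
\end{theorem}

To identify the leading term of the error, we assume that correlations decay, at an arbitrarily slow speed:
\begin{equation}\label{mix}
\gamma(B(x,1))\to0\quad\text{as }|x|\to\infty.
\end{equation}
This implies $\e_R\to0$. Define
\[
\bar\sigma(s,y)=\begin{cases}\xi(s)&\text{if }\gamma(\R^d)=\infty,\\[2pt]
\gamma(\R^d)^{-1}\int\sigma(u(s,y-z))\,\gamma(dz)&\text{if }\gamma(\R^d)<\infty,\end{cases}
\]
and $\eta(s)=\E[\sigma(u(s,0))\bar\sigma(s,0)]$. Under (H), let $\bar w$ be the solution on $[0,t]$, with zero initial data, of the linear equation
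\begin{equation}\label{wbar}
\frac{\partial^2\bar w}{\partial s^2}=\Delta\bar w+\sigma'(u)\,\bar w\,\dot W+(t-s)\,\sigma(u)\,\bar\sigma .
\end{equation}
The two relevant constants are
\[
\sv_t=\int_0^t(t-s)^2\eta(s)\,ds,\qquad \sm_t=\int_0^t(t-s)^2\,\E\big[(\bar\sigma\,\sigma'(u)\,\bar w)(s,0)\big]\,ds.
\]

\begin{theorem}\label{T2}
Assume \eqref{mix}, and let $R\to\infty$.

{\rm(i)} The process $(\int_{B_R}P_R)^{-1/2}F_R$ converges in law in $C(\R_+;\R)$ to the centered Gaussian process with covariance $\int_0^{t_1\wedge t_2}(t_1-s)(t_2-s)\eta(s)\,ds$. For $t>0$ we have $\sv_t>0$ and $\sigma_R^2\sim\sv_t\int_{B_R}P_R$.

{\rm(ii)} Assume also {\rm(H)} and fix $t>0$. Then $\E[X_R^3]=6\sm_t\sv_t^{-3/2}\omega_R+o(\e_R)$, and
\begin{equation}\label{Edge}
\sup_{A\ {\rm Borel}}\left|\PP(X_R\in A)-\int_A\Big(1+\frac{\E[X_R^3]}6(x^3-3x)\Big)\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx\right|=o(\e_R).
\end{equation}
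Consequently,
\begin{equation}\label{exact}
\lim_{R\to\infty}\frac{\dtv(X_R,Z)}{\omega_R}=\frac{1+4e^{-3/2}}{\sqrt{2\pi}}\,\frac{|\sm_t|}{\sv_t^{3/2}} .
\end{equation}

{\rm(iii)} If $\gamma(\R^d)=\infty$ and $\sigma$ is affine, then $\sv_t=\sigma(1)^2t^3/3$ and $\sm_t=\sigma(1)^3\sigma'(1)t^6/72$ for all $t>0$. If {\rm(H)} holds and $\sigma$ is $C^1$ near $1$, then $\sm_t=\sigma(1)^3\sigma'(1)t^6/72+o(t^6)$ as $t\downarrow0$.
\end{theorem}

For the Riesz kernel, scaling gives $\omega_R=\omega_1R^{-\beta/2}$, and Remark \ref{remH} yields the following statement.

\begin{corollary}
Let $d\ge1$, $0<\beta<2\wedge d$ and $\gamma(dx)=|x|^{-\beta}dx$. For every Lipschitz $\sigma$ with $\sigma(1)\neq0$ and every $t>0$,
\[
\lim_{R\to\infty}R^{\beta/2}\,\dtv(X_R,Z)=\frac{1+4e^{-3/2}}{\sqrt{2\pi}}\,\frac{|\sm_t|}{\sv_t^{3/2}}\,\omega_1<\infty .
\]
For $\sigma(u)=u$ we have $|\sm_t|\sv_t^{-3/2}=\sqrt3\,t^{3/2}/24$, so the exponent $\beta/2$ cannot be improved for any $d$, $\beta$ or $t$.
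\end{corollary}

\begin{remark}
(1) Under \eqref{mix} and (H), the rate $\e_R$ is attained exactly when $\sm_t\ne0$. The constant can vanish. If $\sigma(1+x)=\sigma(1-x)$, then $F_R(t)$ has a symmetric law and the distance is $o(\e_R)$. We do not determine its order in such cases.

(2) We do not know whether (H) can be removed from Theorem \ref{T1}(ii). The case left open has $d\ge4$, an unbounded non-affine $\sigma$, and a covariance violating (H2). There we only prove Theorem \ref{T1}(i).
\end{remark}

The proof in \cite{BNZ} rests on the bound $\|D_{s,y}u(t,x)\|_p\lesssim G_{t-s}(x-y)$, where $D$ is the Malliavin derivative and $G$ is the fundamental solution. This has no meaning for $d\ge3$, because $G$ is not a function. Our starting point is that Stein's method only needs the derivatives $D_gu=\langle Du,g\rangle_\HH$ in \emph{predictable} directions $g$, and that these solve a forced wave equation. In the next theorem, $\HH$ is the Hilbert space of the noise and $U_x$ is the open ball with center $x$ and radius $t+\sqrt d$.

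\begin{theorem}\label{T3}
Fix $t>0$.

{\rm(1)} Let $S$ be a predictable $H^{-1}_{\rm loc}$-valued process such that $\cA_x=\int_0^t\|S(r)\|_{H^{-1}(U_x)}dr$ is in $L^2(\Omega)$ for all $x$. The equation $\partial_s^2w=\Delta w+\sigma'(u)w\dot W+S$ with zero initial data has a unique mild solution $w=\cL S$. For every $p\in(0,\infty)$,
\begin{equation}\label{energy}
\sup_{s\le t}\|w(s)\|_{p,Q_x}\lesssim\|\cA_x\|_p .
\end{equation}

{\rm(2)} For $p\ge2$ and bounded $U$, the variables $u(s)$ and $\sigma(u(s))$ are bounded in $\DD^{1,p}(L^2(U))$ for $s\le t$. If $g\in L^4(\Omega;\HH)$ is predictable, then
\begin{equation}\label{Dg}
D_gu=\cL\big(\sigma(u)\,(\gamma*g)\big),\qquad D_g\sigma(u)=\sigma'(u)D_gu .
\end{equation}
\end{theorem}

\begin{remark}
We now review earlier work. The Malliavin--Stein approach to spatial averages is due to Huang, Nualart and Viitasaari \cite{HNV}, for the heat equation. For the wave equation with $d\le2$, rates were obtained for Riesz kernels in \cite{DNZ,BNZ} and for integrable kernels in \cite{NZ}. Balan and Stephenson \cite{BS} recently added a drift, again for $d\le2$. Li and Milesis \cite{LM} use finite propagation to treat measurable observables for white noise and $d=1$.

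The closest results in higher dimension are Ebina's. For $\sigma\in C^1$, he proved convergence in the Wasserstein distance, without a rate, and functional limit theorems. These cover Riesz and integrable kernels for $d=3$ \cite{Eb1} and Riesz kernels for $d\ge4$ \cite{Eb2}. The rates $R^{-\beta/2}$ and $R^{-3/2}$ are conjectured in \cite{Eb1}, and convergence in total variation is left open in \cite{Eb2}. Theorem \ref{T1} settles both questions. Malliavin differentiability for $d\ge4$ was studied in \cite{SS}.

A matching lower bound is announced in \cite{WY} for a linear heat equation with a different noise. We know of no earlier lower bound or Edgeworth expansion for \eqref{SWE}, in any dimension. The idea of extracting exact asymptotics from the Malliavin--Stein identity is due to Nourdin and Peccati \cite{NP09}, who considered the Kolmogorov distance.
\end{remark}

The proofs of Theorems \ref{T1} and \ref{T2} take three steps.

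\smallskip
\noindent({\bf S1}) As in \cite{HNV,BNZ}, we write $F_R(t)$ as a stochastic integral $\delta(V)$ and split $D_VF_R(t)$ into a quadratic variation $A_1$ and a stochastic integral $A_2$. We estimate $A_2$ by \eqref{energy} with $g=V$. We estimate $A_1$ by duality against all predictable $g$, and this uses \eqref{energy} with $p<2$.

\smallskip
\noindent({\bf S2}) Under \eqref{mix}, the field $\gamma*V$ is close to $P_R$ times a stationary field. This gives the limiting covariance and the functional limit.

\smallskip
\noindent({\bf S3}) By \eqref{energy}, $D_Vu$ is then close to $P_R\bar w$, which identifies the third moment. Since $\sigma$ is only Lipschitz, $A_2$ need not be differentiable. We reach Borel test functions by approximating $A_2$, uniformly in $R$, by finite chaos expansions.

\smallskip
Section \ref{sec2} contains the preliminaries, and Section \ref{sec3} carries out the three steps. Section \ref{sec4}, which does not use Section \ref{sec3}, proves Theorem \ref{T3} and one technical lemma.

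\section{Preliminaries}\label{sec2}

We fix $t>0$. Unless stated otherwise, $s,r\in[0,t]$ and $R\ge R_0:=3(t+\sqrt d)$. Put $I_R=\Z^d\cap B_{2R}$, so that $\#I_R\asymp R^d$ and $U_x\subset B_{3R}$ for $x\in I_R$. The cubes $Q_x$, $x\in I_R$, cover every ball $U_y$ that meets $B_{R+t}$. For a bounded open set $U$,
\[
\|f\|_{H^{-1}(U)}=\sup\{\langle f,\phi\rangle:\phi\in C_c^\infty(U),\ \|\phi\|_{H^1}\le1\}.
\]

\subsection{Basic facts on the covariance and the fundamental solution}\label{sub21}

Let $\HH_0$ be the completion of $C_c^\infty(\R^d)$ for
\[
\langle f,f'\rangle_0=\iint f(y+z)f'(y)\,dy\,\gamma(dz)=\int\widehat f\;\overline{\widehat{f'}}\,d\mu,
\]
and let $\HH=L^2(\R_+;\HH_0)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Young}
|\langle f,f'\rangle_0|\le\gamma(K)\|f\|_{L^2}\|f'\|_{L^2}\quad\text{if }\supp f-\supp f'\subset K .
\end{equation}
Hence $\HH_0$ contains all compactly supported $L^2$ functions. For $g\in\HH_0$ we define $\gamma*g\in L^2_{\rm loc}$ by $\int f\,(\gamma*g)=\langle f,g\rangle_0$. Fix an orthonormal basis $(e_i)\subset C_c^\infty$ of $\HH_0$ and put $\se_i=\gamma*e_i$.

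Part (1) of the next lemma appears for cubes in \cite{CKNP22}. Part (3) is the estimate behind the function-valued theory of \cite{Peszat,DM}.

\begin{lemma}\label{Lcov}
{\rm(1)} For all $x$ and $r,K>0$ we have $\gamma(B(x,Kr))\le C_{K,d}\Lambda_r$. In particular $\Lambda_r>0$. Moreover $P_R\lesssim\Lambda_R$ and $\int_{B_R}P_R=\|\1_{B_R}\|_0^2\asymp R^d\Lambda_R$.

{\rm(2)} If $\supp f\subset B_{3R}$ and $g\in\HH_0$, then
\[
\|f\|_0^2\lesssim\Lambda_R\|f\|_{L^2}^2,\qquad \|\gamma*g\|_{L^2(B_{3R})}^2\lesssim\Lambda_R\|g\|_0^2 .
\]

{\rm(3)} If $a\in L^2$ has compact support, then $\sum_i\|(\lambda-\Delta)^{-1/2}(a\se_i)\|_{L^2}^2\le\Upsilon(\lambda)\|a\|_{L^2}^2$. Consequently,
\begin{equation}\label{HS}
\sum_i\|a\se_i\|^2_{H^{-1}(U)}\lesssim\|a\|_{L^2(U)}^2,\qquad \|a\,(\gamma*g)\|_{H^{-1}(U)}\lesssim\|a\|_{L^2(U)}\|g\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
(1) With $A=B_{r/2}$ we have
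\[
r^d\gamma(B(x,r/2))\lesssim\langle\1_{A+x},\1_A\rangle_0\le\|\1_A\|_0^2\lesssim r^d\Lambda_r .
\]
A covering argument gives the first claim. For the others, note that $P_R(y)=\gamma(B(y,R))$ and that $|B_R\cap B(z,R)|\gtrsim R^d$ for $|z|\le R$.

(2) This follows from \eqref{Young}, part (1) and duality.

(3) Parseval's identity in the complexification of $\HH_0$ gives $\sum_i|\widehat{a\se_i}(\zeta')|^2=\int|\widehat a(\zeta+\zeta')|^2\mu(d\zeta)$. So the sum in (3) equals
\[
(2\pi)^{-d}\int|\widehat a(\zeta')|^2\int\frac{\mu(d\zeta)}{\lambda+|\zeta'-\zeta|^2}\,d\zeta' .
\]
Since $\gamma\ge0$, we have $\int e^{-\tau|\zeta'-\zeta|^2}\mu(d\zeta)\le\int e^{-\tau|\zeta|^2}\mu(d\zeta)$. Integrating against $e^{-\lambda\tau}d\tau$ bounds the inner integral by $\Upsilon(\lambda)$. For \eqref{HS}, apply this to $a\1_U$ and use $a\,(\gamma*g)=\sum_i\langle g,e_i\rangle_0\,a\se_i$.
\end{proof}

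The fundamental solution satisfies $\widehat G_\tau(\zeta)=\sin(\tau|\zeta|)/|\zeta|$. Both $G_\tau$ and $\partial_\tau G_\tau$ are supported in $B_\tau$. For $\tau\le t$, convolution with $G_\tau$ is uniformly bounded from $L^2$ to $H^1$. Let $U_x(s)$ be the open ball with center $x$ and radius $t-s+\sqrt d$, so that $Q_x\subset U_x(s)\subset U_x$. Convolution with $G_{s-r}$ maps $C_c^\infty(U_x(s))$ into $C_c^\infty(U_x(r))$. By duality,
\begin{equation}\label{cone}
\|G_{s-r}*f\|_{L^2(U_x(s))}\lesssim\|f\|_{H^{-1}(U_x(r))}\qquad(r\le s).
\end{equation}

\begin{lemma}\label{Lphi}
Put $\varphi_s=G_{t-s}*\1_{B_R}$ and $b_\tau=\partial_\tau G_\tau*\1_{B_R}-\1_{B_R}$. The functions $b_\tau$, $\tau\le t$, and $\varphi_s-(t-s)\1_{B_R}$ vanish outside the shell $\{R-t\le|y|\le R+t\}$, and their squared $L^2$ norms are $\lesssim R^{d-1}$. Moreover $\|\varphi_s\|_{L^\infty}\lesssim1$ and $\sup_y\|\varphi_s\|_{H^1(U_y)}\lesssim1$.
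\end{lemma}

\begin{proof}
The support statement follows from finite propagation and $G_\tau*1=\tau$. On the shell, the convolutions are unchanged if we replace $\1_{B_R}$ by $\1_{B_R\setminus B_{R-2t}}$. This gives the $L^2$ bounds, and also $\|\nabla\varphi_s\|_{L^2}^2\lesssim R^{d-1}$. As $\varphi_s$ is radial and vanishes outside $B_{R+t}$, its values on the shell are at most
\[
\int_{R-t}^{R+t}|\partial_r\varphi_s|\,dr\lesssim R^{(1-d)/2}\|\nabla\varphi_s\|_{L^2}\lesssim1 .
\]
On $U_y$ we may replace $\1_{B_R}$ by its restriction to $B(y,2t+\sqrt d)$, which gives the last bound.
\end{proof}

Hypothesis (H) enters through the following lemma, proved in Section \ref{sub43}. Set $q=d\vee3$ if (H1) holds, and $q=2$ otherwise. For $k\in L^2(U_x)$, let $[k]_x\in[0,\infty]$ be the smallest constant such that
\begin{equation}\label{mult}
\|ak\|_{H^{-1}(U_x)}\le[k]_x\,\|a\|_{L^q(U_x)}\quad\text{for all }a\in L^q(U_x).
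\end{equation}

\begin{lemma}\label{Lmult}
Assume {\rm(H)}. There is $\rho:\Z^d\to\R_+$, with $\sum_{|k|\le R}\rho(k)\lesssim\Lambda_R$ for $R\geq1$, such that:

{\rm(1)} $\sum_{x\in I_R}[\gamma*g]_x^2\lesssim\Lambda_R\|g\|_0^2$ for $g\in\HH_0$;

{\rm(2)} if $\phi=\varphi_s$ or $\phi=1$, then $[\gamma*(\phi a)]_x\lesssim\sum_y\rho(x-y)\|a\|_{L^2(U_y)}$ for $x\in\Z^d$, where the sum runs over the $y\in\Z^d$ such that $U_y$ meets $\supp\phi$.
\end{lemma}

\subsection{Stochastic analysis}\label{sub22}

We view $W$ as an isonormal process over $\HH$ that generates the underlying $\sigma$-field, with its natural filtration. The processes $W^i_s=W(\1_{[0,s]}e_i)$ are independent Brownian motions. For predictable $g\in L^2(\Omega;\HH)$, the divergence $\delta(g)$ is the It\^o integral $\sum_i\int\langle g(s),e_i\rangle_0\,dW^i_s$. Every centered element of $L^2(\Omega)$ has this form.

For a predictable $L^2_{\rm loc}$-valued process $a$, put
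\[
\cI(a)(s)=\sum_i\int_0^sG_{s-r}*(a(r)\se_i)\,dW^i_r .
\]
The Hilbert space Burkholder inequality, \eqref{cone} and \eqref{HS} give, for $p\ge2$,
\begin{equation}\label{BDG}
\|\cI(a)(s)\|_{p,U_x(s)}^2\lesssim\int_0^s\|a(r)\|_{p,U_x(r)}^2\,dr .
\end{equation}
The same bound holds when $a$ takes values in $L^2_{\rm loc}(\R^d;\HH)$.

The mild form of \eqref{SWE} is $u=1+\cI(\sigma(u))$. By \eqref{BDG}, the Picard iterates $u_0=1$, $u_{n+1}=1+\cI(\sigma(u_n))$ converge to a solution, and
\begin{equation}\label{mom}
\sup_{s\le t,\ x\in\R^d}\|u(s)\|_{p,U_x}<\infty\quad\text{for all }p<\infty .
\end{equation}
By Gronwall's lemma, the solution is unique among predictable processes with $\sup_{s\le t}\|u(s)\|_{2,Q_x}<\infty$ for all $x$. The random fields of \cite{Dalang,CD} satisfy this equation against test functions, so they are versions of $u$.

Let $\tau_y$ be the action on random variables of the spatial translation of $W$ by $y$. A field $a$ is called \emph{stationary} if $a(s,y)=\tau_ya(s,0)$. By uniqueness and Fubini's theorem, $u$ has a stationary version, which we use. For a stationary field, $\|a(s)\|_{2,Q_x}=\|a(s,0)\|_2$.

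We refer to \cite{Nualart} for Malliavin calculus. We use the duality $\E[Y\delta(g)]=\E[D_gY]$ and the Lipschitz chain rule \cite[Chapter I, \S7]{BH}. The latter says that if $Y\in\DD^{1,p}$, $p\geq2$, and $f$ is Lipschitz, then $f(Y)\in\DD^{1,p}$ and $Df(Y)=f'(Y)DY$ for \emph{any} Borel version of $f'$.

For a Borel function $\psi$ with $|\psi|\le1$, Stein's equation
\[
f'(x)-xf(x)=\psi(x)-\E\psi(Z)
\]
has a solution $f_\psi$ with $|f_\psi|\le\sqrt{2\pi}$ and $|f_\psi'|\le4$; see \cite[Chapter 3]{NP}. If $X=\delta(v)\in\DD^{1,2}$, duality gives
\begin{equation}\label{Stein}
\E\psi(X)-\E\psi(Z)=\E\big[f_\psi'(X)(1-D_vX)\big].
\end{equation}

\section{Gaussian fluctuation and its first correction}\label{sec3}

In this section we abbreviate $\Lambda=\Lambda_R$, $\e=\e_R$, $F=F_R(t)$, $X=X_R$ and $\Sigma=\sigma'(u)$. Put
\[
V(s)=\varphi_s\,\sigma(u(s))\1_{\{s\le t\}},\qquad h=\gamma*V .
\]
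Testing the equation against $\1_{B_R}$ gives $F=\delta(V)$. By \eqref{mom}, Lemmas \ref{Lcov} and \ref{Lphi}, and Minkowski's inequality, we have for all $p<\infty$ and $x\in I_R$
\begin{equation}\label{hV}
\|h(s)\|_{p,U_x}\lesssim\Lambda,\qquad \big\|\,\|V(s)\|_0\big\|_p\lesssim(\Lambda R^d)^{1/2}.
\end{equation}
Under (H), the variables $N_x(s)=\|\sigma(u(s))\|_{L^q(U_x)}$ have bounded moments of all orders. For $M>0$ we put $a^M=\sigma(u)\1_{\{|\sigma(u)|>M\}}$.

\subsection{The upper bound}\label{sub31}

\begin{proof}[Proof of Theorem \ref{T1}]
{\bf Step 1: the variance.} For every $R>0$, Jensen's inequality gives
\[
\sigma_R^2=\E\|V\|_\HH^2\ge\int_0^t\xi(s)^2\|\varphi_s\|_0^2\,ds .
\]
By \eqref{BDG}, $\xi(s)\to\sigma(1)\ne0$ as $s\downarrow0$. Also $\|\varphi_s\|_0^2=\int|\widehat G_{t-s}|^2|\widehat{\1_{B_R}}|^2d\mu$ has a positive integral over every time interval, because $\|\1_{B_R}\|_0>0$. So $\sigma_R>0$. Lemmas \ref{Lcov} and \ref{Lphi} give
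\[
\|\varphi_s\|_0\ge(t-s)\|\1_{B_R}\|_0-C(\Lambda R^{d-1})^{1/2}.
\]
With \eqref{hV}, this proves $\sigma_R^2\asymp\Lambda R^d$ for large $R$.

\smallskip
{\bf Step 2: reduction to the source term.} Let $g\in L^4(\Omega;\HH)$ be predictable. Testing the equation \eqref{Dg} for $D_gu$ against $\1_{B_R}$ gives
\begin{equation}\label{DgF}
D_gF=\langle V,g\rangle_\HH+\delta(\varphi\Sigma D_gu).
\end{equation}
In particular $D_VF=A_1+A_2$, where
\[
A_1=\|V\|_\HH^2,\qquad A_2=\delta(V'),\qquad V'=\varphi\Sigma w,\qquad w=D_Vu .
\]
We have $\E A_1=\sigma_R^2$. Put $\Gamma=\sigma_R^{-2}(A_1+A_2)$. By \eqref{Stein}, $\dtv(X,Z)\lesssim\|\Gamma-1\|_2$.

By Theorem \ref{T3}(2), $A_1\in\DD^{1,p}$ for all $p$, and
\begin{equation}\label{DgA}
D_gA_1=2\langle V,\varphi\Sigma D_gu\rangle_\HH=2\int_0^t\!\!\int h\,\varphi\,\Sigma\,D_gu\;dy\,ds .
\end{equation}
Write $\cA_x(g)=\int_0^t\|\sigma(u(r))\,(\gamma*g(r))\|_{H^{-1}(U_x)}dr$. We split \eqref{DgA} over the cubes $Q_x$ and apply H\"older's inequality with exponents $4$ and $4/3$. By \eqref{hV} and \eqref{energy},
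\begin{equation}\label{red1}
\big|\E[A_1\delta(g)]\big|=|\E D_gA_1|\lesssim\Lambda\sum_{x\in I_R}\|\cA_x(g)\|_{4/3}.
\end{equation}
The It\^o isometry, Lemma \ref{Lcov}(2) and \eqref{energy} give
\begin{equation}\label{red2}
\|\delta(\varphi\Sigma D_gu)\|_2^2\lesssim\Lambda\sum_{x\in I_R}\|\cA_x(g)\|_2^2 .
\end{equation}
The variables $\delta(g)$ with $g$ as above are dense in the centered part of $L^2(\Omega)$. So \eqref{red1} controls $\|A_1-\E A_1\|_2$.

\smallskip
{\bf Step 3: proof of (ii).} By \eqref{mult} and H\"older's inequality,
\[
\|\cA_x(g)\|_{4/3}\le\int_0^t\|N_x(r)\|_4\,\big\|[\gamma*g(r)]_x\big\|_2\,dr .
\]
Summing over $x\in I_R$, the Cauchy--Schwarz inequality and Lemma \ref{Lmult}(1) give the bound $C(\Lambda R^d)^{1/2}\|\delta(g)\|_2$. Hence $\|A_1-\sigma_R^2\|_2\lesssim\Lambda^{3/2}R^{d/2}$.

Next, Lemma \ref{Lmult}(2) and \eqref{mom} give $\|[h(r)]_x\|_p\lesssim\Lambda$. Together with \eqref{mult} and \eqref{energy}, this shows that for all $p<\infty$ and $x\in I_R$,
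\begin{equation}\label{wbound}
\big\|[h(r)]_x\big\|_p+\|\cA_x(V)\|_p+\|w(s)\|_{p,Q_x}\lesssim\Lambda .
\end{equation}
By \eqref{red2}, $\|A_2\|_2\lesssim\Lambda^{3/2}R^{d/2}$. Since $\e\sigma_R^2\asymp\Lambda^{3/2}R^{d/2}$, we conclude that
\begin{equation}\label{Gamma}
\|A_1-\sigma_R^2\|_2+\|A_2\|_2\lesssim\e\sigma_R^2,\qquad \|\Gamma-1\|_2\lesssim\e .
\end{equation}
This proves (ii) for large $R$. For bounded $R\ge1$ it is trivial, because $\e_R$ is then bounded below.

\smallskip
{\bf Step 4: proof of (i).} Without (H), we use \eqref{HS} to write
\[
\|\sigma(u)\,(\gamma*g)\|_{H^{-1}(U_x)}\lesssim M\|\gamma*g\|_{L^2(U_x)}+\|a^M\|_{L^2(U_x)}\|g\|_0 .
\]
Put $\ell_M^2=\int_0^t\|a^M(r)\|_{4,U_0}^2dr$. By \eqref{mom}, $\ell_M\to0$ as $M\to\infty$. Lemma \ref{Lcov}(2) and \eqref{hV} yield
\[
\sum_{x\in I_R}\|\cA_x(g)\|_{4/3}\lesssim\big(M(\Lambda R^d)^{1/2}+\ell_MR^d\big)\|\delta(g)\|_2,\qquad
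\|\cA_x(V)\|_2\lesssim M\Lambda+\ell_M(\Lambda R^d)^{1/2},
\]
with constants independent of $M$. By \eqref{red1} and \eqref{red2}, $\|\Gamma-1\|_2\lesssim M\e+\ell_M$. Let $R\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Limiting covariance and functional convergence}\label{sub32}

From now on we assume \eqref{mix}. By \eqref{Young}, ${\rm Cov}(Y,\tau_zY')\to0$ as $|z|\to\infty$ when $Y$ and $Y'$ have the form $e^{W(k)}$ with $k\in C_c^\infty$. By density, this holds for all $Y,Y'\in L^2(\Omega)$. Therefore, if $\vartheta_R$ are uniformly bounded deterministic functions,
\begin{equation}\label{LLN}
R^{-d}\int_{B_R}\vartheta_R(y)\,(\tau_yY-\E Y)\,dy\to0\quad\text{in }L^1(\Omega).
\end{equation}
This holds first for $Y\in L^2(\Omega)$, and then for $Y\in L^1(\Omega)$ by truncation.

Put $\theta=P_R/\Lambda$, which is uniformly bounded, and $\bar h(s)=(t-s)\bar\sigma(s)$.

\begin{lemma}\label{Lh}
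As $R\to\infty$,
\[
\int_0^t\big\|\Lambda^{-1}\gamma*(\1_{B_R}\sigma(u(s)))-\theta\bar\sigma(s)\big\|_{2,B_{3R}}^2ds+\int_0^t\big\|\Lambda^{-1}h(s)-\theta\bar h(s)\big\|_{2,B_{3R}}^2ds=o(R^d).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{Lcov}(2) and \ref{Lphi} and stationarity, replacing $\varphi_s$ by $(t-s)\1_{B_R}$ in $h$ costs $O(R^{d-1})$. So it suffices to treat the first term. The field appearing there is
\[
k(s,y)=\Lambda^{-1}\int_{B(y,R)}\big(\sigma(u(s,y-z))-\bar\sigma(s,y)\big)\,\gamma(dz),
\]
and it is uniformly bounded in $L^2(\Omega)$.

Suppose that $\gamma(\R^d)=\infty$, and let $C_s(z)={\rm Cov}(\sigma(u(s,0)),\sigma(u(s,z)))$. By Lemma \ref{Lcov}(1), for every $K$,
\[
\E k(s,y)^2\le\Lambda^{-2}\iint_{B(y,R)^2}|C_s(z-z')|\,\gamma(dz)\gamma(dz')\lesssim\sup_{|z|>K}|C_s(z)|+\frac{\Lambda_K}{\Lambda_R}.
\]
Let $R\to\infty$ and then $K\to\infty$, and use dominated convergence in $s$.

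Suppose that $\gamma(\R^d)<\infty$. The integrand defining $k$ has zero integral over $\R^d$, so
\[
\|k(s,y)\|_2\lesssim\min\{\gamma(B(y,R)),\gamma(B(y,R)^c)\}.
\]
This is at most $\gamma(B_{\sqrt R}^c)=o(1)$ when $\big||y|-R\big|>\sqrt R$. The remaining $y$ form a set of volume $o(R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
The continuous martingale $M_R(s)=\delta(\1_{[0,s]}\1_{B_R}\sigma(u))$ has bracket
\[
\langle M_R\rangle_s=\int_0^s\!\!\int_{B_R}\sigma(u)\,\big(\gamma*(\1_{B_R}\sigma(u))\big)\,dy\,dr .
\]
By Lemma \ref{Lh} and \eqref{LLN}, $\langle M_R\rangle_s/\int_{B_R}P_R\to\int_0^s\eta(r)dr$ in $L^1(\Omega)$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} shows that $(\int_{B_R}P_R)^{-1/2}M_R$ converges in law, locally uniformly, to the continuous Gaussian martingale with this bracket.

The stochastic Fubini theorem gives, for $t'\le t$,
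\[
F_R(t')=\int_0^{t'}M_R(s)\,ds+\int_0^{t'}\delta\big(\1_{[0,s]}\,b_{s-\bullet}\,\sigma(u)\big)\,ds .
\]
By Lemmas \ref{Lcov}(2) and \ref{Lphi}, the last integrand has second moment $\lesssim\Lambda R^{d-1}$. So the last term is $o((\Lambda R^d)^{1/2})$ in $L^2(\Omega;C[0,t])$. Since $t$ is arbitrary, the functional limit follows. We also get
\[
\sigma_R^2=\int_0^t(t-s)^2\,d\E\langle M_R\rangle_s+o(\Lambda R^d)=\big(\sv_t+o(1)\big)\int_{B_R}P_R .
\]
The lower bound on $\sigma_R^2$ in Theorem \ref{T1} forces $\sv_t>0$.
\end{proof}

\subsection{The Edgeworth expansion}\label{sub33}

We now assume (H) as well. The variables $[\bar h(s)]_x$ have bounded moments of all orders. This is clear if $\bar h$ is deterministic, and it follows from Lemma \ref{Lmult}(2) with $\phi=1$ if $\gamma$ is finite. So $\bar w=\cL(\sigma(u)\bar h)$ is well defined and solves \eqref{wbar}. By uniqueness it has a stationary version, and $\sup_s\|\bar w(s,0)\|_2<\infty$.

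\begin{lemma}\label{Lw}
As $R\to\infty$,
\begin{equation}\label{wappr}
\int_0^t\big\|\Lambda^{-1}w(s)-\theta\bar w(s)\big\|_{2,B_{R+t}}^2ds=o(R^d).
\end{equation}
Moreover, $A_3:=\langle V,V'\rangle_\HH$ satisfies $\big\|A_3-\sm_t\int_{B_R}P_R^2\big\|_1=o(\Lambda^2R^d)$.
\end{lemma}

\begin{proof}
Let $\theta_x=\int_{Q_x}\theta$. For bounded $z$, the function $\1_{B_R}(\cdot+z)-\1_{B_R}$ has squared $L^2$ norm $\lesssim R^{d-1}$. By Lemma \ref{Lcov}(2), the same is true of $\theta(\cdot+z)-\theta$ on $B_{3R}$. Hence
\begin{equation}\label{slow}
\sum_{x\in I_R}\|\theta-\theta_x\|_{L^2(U_x)}^2\lesssim R^{d-1}.
\end{equation}
Put $k_x=\Lambda^{-1}h-\theta_x\bar h$. By Lemma \ref{Lh}, \eqref{slow} and the stationarity of $\bar h$,
\[
\sum_{x\in I_R}\int_0^t\|k_x(r)\|_{2,U_x}^2dr=o(R^d).
\]
By \eqref{wbound}, $\|[k_x(r)]_x\|_4\lesssim1$. Now $\Lambda^{-1}w-\theta_x\bar w=\cL(\sigma(u)k_x)$, and
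\[
\|\sigma(u)k_x\|_{H^{-1}(U_x)}\le M\|k_x\|_{L^2(U_x)}+\|a^M\|_{L^q(U_x)}[k_x]_x .
\]
Applying \eqref{energy} for each $x$ separately, we obtain
\[
\limsup_{R\to\infty}R^{-d}\sum_{x\in I_R}\sup_{s\le t}\|\Lambda^{-1}w(s)-\theta_x\bar w(s)\|_{2,Q_x}^2\lesssim\int_0^t\big\|\,\|a^M(r)\|_{L^q(U_0)}\big\|_4^2\,dr .
\]
The right side tends to $0$ as $M\to\infty$. By \eqref{slow} and the stationarity of $\bar w$, we may replace $\theta_x$ by $\theta$. This proves \eqref{wappr}.

We have $A_3=\int_0^t\int h\varphi\Sigma w\,dy\,ds$. We replace $h$ by $\Lambda\theta\bar h$, then $w$ by $\Lambda\theta\bar w$, and then $\varphi_s$ by $(t-s)\1_{B_R}$. By Lemma \ref{Lh}, \eqref{wappr} and Lemma \ref{Lphi}, the total error in $L^1(\Omega)$ is $o(\Lambda^2R^d)$. What remains is
\[
\Lambda^2\int_{B_R}\theta(y)^2\,\tau_y\Xi\,dy,\qquad \Xi=\int_0^t(t-s)^2(\bar\sigma\Sigma\bar w)(s,0)\,ds\in L^1(\Omega).
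\]
Since $\E\Xi=\sm_t$, we conclude by \eqref{LLN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
Put $v=V/\sigma_R$, so that $X=\delta(v)$, $\E\|v\|_\HH^2=1$ and $D_vX=\Gamma$. Write $\Gamma=1+\e(Y_1+Y_2)$, with
\[
Y_1=\frac{A_1-\sigma_R^2}{\e\sigma_R^2},\qquad Y_2=\frac{A_2}{\e\sigma_R^2},\qquad\text{and set}\quad c_R=\frac{\sm_t}{\e\sigma_R^3}\int_{B_R}P_R^2 .
\]
By \eqref{Gamma}, $Y_1$ and $Y_2$ are bounded in $L^2(\Omega)$. Since $\e\sigma_R^3\asymp\Lambda^2R^d$, the numbers $c_R$ are bounded, and Lemma \ref{Lw} reads
\begin{equation}\label{A3}
\big\|A_3/(\e\sigma_R^3)-c_R\big\|_1\to0 .
\end{equation}
By part (i), $\e c_R=\sm_t\sv_t^{-3/2}\omega_R+o(\e)$. It\^o's formula, duality and \eqref{DgA} give
\[
\E F^3=3\E[FA_1]=3\E[D_VA_1]=6\E A_3 .
\]
So $\E X^3=6\e c_R+o(\e)$, which is the first assertion.

Below, $\psi$ ranges over Borel functions with $|\psi|\le1$, and all error terms are uniform in $\psi$. If $Y\in\DD^{1,4}$ and $f$ is bounded and Lipschitz, then duality applied to $Yf(X)$, together with \eqref{Gamma}, gives
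\begin{equation}\label{IBP}
\E\big[Y(f'(X)-Xf(X))\big]=-\E[f(X)D_vY]+O\big(\e\|f'\|_\infty\|Y\|_2\big).
\end{equation}

\smallskip
{\bf Step 1: the term $Y_1$.} By \eqref{DgA} and \eqref{A3}, $\|D_vY_1-2c_R\|_1\to0$. We apply \eqref{IBP} with $f=f_\psi$. Using $\E Y_1=0$, $\dtv(X,Z)\to0$ and $\E f_\psi(Z)=-\E[Z\psi(Z)]$, we get
\begin{equation}\label{Y1}
\E[Y_1\psi(X)]=2c_R\,\E[Z\psi(Z)]+o(1).
\end{equation}

\smallskip
{\bf Step 2: the term $Y_2$ with a smoothed test function.} By Lemma \ref{Lmult}(2) and \eqref{wbound}, $\|[\gamma*V'(r)]_x\|_4\lesssim\Lambda^2$ for $x\in I_R$. So $\|\cA_x(V')\|_2\lesssim\Lambda^2$. From \eqref{DgF} and \eqref{red2},
\[
\|D_{V'}F-A_3\|_2\lesssim\Lambda^{5/2}R^{d/2}\asymp\e\cdot\e\sigma_R^3 .
\]
For $\alpha\in(0,1)$, put $\psi_\alpha(x)=\alpha^{-1}\int_0^\alpha\psi(x+y)dy$, so that $|\psi_\alpha'|\le2/\alpha$. For fixed $\alpha$, duality and \eqref{A3} give
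\begin{equation}\label{Y2a}
\E[Y_2\psi_\alpha(X)]=\frac{\E[\psi_\alpha'(X)D_{V'}F]}{\e\sigma_R^3}=c_R\,\E\psi_\alpha'(Z)+o(1)=c_R\,\E[Z\psi_\alpha(Z)]+o(1).
\end{equation}

\smallskip
{\bf Step 3: removal of the smoothing.} Let $\Psi(s,y)=(t-s)(\Sigma\bar w)(s,y)$, and let $\Psi_n(s,y)$ be its projection on the Wiener chaoses of order less than $n$. The field $\Psi_n$ is stationary and adapted, and
\[
\pi_n^2:=\int_0^t\|\Psi(s,0)-\Psi_n(s,0)\|_2^2\,ds\to0\quad\text{as }n\to\infty .
\]
Define
\[
Y^{(n)}=\frac{\Lambda}{\e\sigma_R^2}\,\delta\big(\1_{[0,t]}\1_{B_R}\theta\,\Psi_n\big).
\]
Recall that $\e\sigma_R^2\asymp\Lambda^{3/2}R^{d/2}$. The It\^o isometry, Lemma \ref{Lcov}(2), Lemma \ref{Lphi} and \eqref{wappr} give
\[
\|Y^{(n)}\|_2\lesssim1,\qquad\limsup_{R\to\infty}\|Y_2-Y^{(n)}\|_2\lesssim\pi_n,
\]
with constants independent of $n$. As $Y^{(n)}$ lies in the chaoses of order at most $n$, it belongs to $\DD^{1,4}$, and
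\[
\|D_vY^{(n)}\|_1\le\|DY^{(n)}\|_{L^2(\Omega;\HH)}\le\sqrt n\,\|Y^{(n)}\|_2 .
\]

Next, $\psi-\psi_\alpha=k'$, where $k(x)=-\alpha^{-1}\int_0^\alpha\int_x^{x+y}\psi(z)\,dz\,dy$. We have $|k|\le\alpha$ and $|k'|\le2$. So \eqref{IBP} with $f=k$ gives $|\E[Y^{(n)}k'(X)]|\lesssim\sqrt n\,\alpha+\e$. Also $|\E[Zk'(Z)]|=|\E[(Z^2-1)k(Z)]|\lesssim\alpha$. Combining these bounds with \eqref{Y2a}, we find
\[
\limsup_{R\to\infty}\,\sup_\psi\big|\E[Y_2\psi(X)]-c_R\E[Z\psi(Z)]\big|\lesssim\pi_n+\sqrt n\,\alpha .
\]
Letting $\alpha\to0$ and then $n\to\infty$ shows that the left side is zero.

\smallskip
{\bf Step 4: conclusion.} We apply \eqref{Y1} and Step 3 to the Borel function $f_\psi'/4$, and insert the result in \eqref{Stein}:
\[
\E\psi(X)-\E\psi(Z)=-3\e c_R\,\E[Zf_\psi'(Z)]+o(\e).
\]
Let $H_3(x)=x^3-3x$. Stein's equation and two Gaussian integrations by parts give
\[
\E[H_3(Z)\psi(Z)]=-3\E[(Z^2-1)f_\psi(Z)]=-3\E[Zf_\psi'(Z)].
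\]
Thus $\E\psi(X)-\E\psi(Z)=\e c_R\E[H_3(Z)\psi(Z)]+o(\e)$, which is \eqref{Edge}. Finally, \eqref{exact} follows from $\omega_R\asymp\e$ and
\[
\sup_A\big|\E[H_3(Z)\1_A(Z)]\big|=\tfrac12\E|H_3(Z)|=\frac{1+4e^{-3/2}}{\sqrt{2\pi}} .\qedhere
\]
\end{proof}

\subsection{The leading constant}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(iii)}]
Put $j(s)=\int_0^s(s-r)(t-r)dr=ts^2/2-s^3/6$. Then
\[
\int_0^t(t-s)^2j(s)\,ds=\frac{t^6}{60}-\frac{t^6}{360}=\frac{t^6}{72}.
\]
We have $\bar w=J+\cI(\Sigma\bar w)$, where $J(s)=\int_0^s(t-r)\,G_{s-r}*(\sigma(u)\bar\sigma)(r)\,dr$.

If $\sigma$ is affine and $\gamma(\R^d)=\infty$, then $\bar\sigma=\xi=\sigma(1)$ and $\E\bar w(s,0)=\sigma(1)^2j(s)$. This gives the exact formulas.

For the second claim, let $t\le1$. We use the balls $U_x$ and the constants that correspond to $t=1$. Put $a=\sigma(u)-\sigma(1)$ and $\bar a=\bar\sigma-\sigma(1)$. Both tend to $0$ in $L^2(\Omega)$ as $t\downarrow0$, uniformly in $s\le t$. We expand
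\[
\sigma(u)\bar\sigma=\sigma(1)^2+\sigma(1)(a+\bar a)+a\bar a .
\]
The constant term contributes $\sigma(1)^2j$ to $J$. Since $|\widehat G_\tau|\le\tau$, a stationary term that is $o(1)$ in $L^2(\Omega)$ contributes $o(t^3)$ in $\|\cdot\|_{2,U_0}$. This applies to $a+\bar a$. It also applies to $a\bar a$ if $\gamma(\R^d)=\infty$, because $\bar a$ is then deterministic. It applies to $a\bar a$ under (H1) too, because $a$ and $\bar a$ then tend to $0$ in $L^4(\Omega)$ by interpolation.

In the remaining case, $\gamma$ is finite and $q=2$. For $\tau\le t$ we have $|\widehat G_\tau(\zeta)|^2\le2/(t^{-2}+|\zeta|^2)$. Lemma \ref{Lcov}(3), Burkholder's inequality and \eqref{mom} therefore give
\[
\|a(r)\|_{4,U_0}^2\lesssim t\,\Upsilon(t^{-2})=o(t).
\]
By \eqref{mult} and Lemma \ref{Lmult}(2), $\|a\bar a\|_{H^{-1}(U_x)}$ is $o(t)$ in $L^2(\Omega)$. By \eqref{cone}, $a\bar a$ again contributes $o(t^3)$.

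Now \eqref{BDG} and Gronwall's lemma give $\|\bar w(s,0)-J(s,0)\|_2\lesssim t^{7/2}$. Hence $\bar w(s,0)=\sigma(1)^2j(s)+o(t^3)$ in $L^2(\Omega)$, uniformly in $s\le t$. Since $\sigma'$ is bounded and continuous at $1$, we have $\bar\sigma\Sigma\to\sigma(1)\sigma'(1)$ in $L^2(\Omega)$. The expansion of $\sm_t$ follows.
\end{proof}

\section{Energy estimate on the Malliavin derivative}\label{sec4}

We keep the notation $\Sigma=\sigma'(u)$. This field is predictable and bounded.

\subsection{The linearized equation}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(1)}]
The mild equation is
\[
w=J+\cI(\Sigma w),\qquad J(s)=\int_0^sG_{s-r}*S(r)\,dr .
\]
By \eqref{cone}, $\|J(s)\|_{L^2(U_x(s))}\lesssim\cA_x$. Put $J_0=J$ and $J_{n+1}=\cI(\Sigma J_n)$. For $p\ge2$, \eqref{BDG} gives
\[
\|J_n(s)\|_{p,U_x(s)}^2\lesssim\frac{(Cs)^n}{n!}\|\cA_x\|_p^2 .
\]
So $w=\sum_nJ_n$ is a solution, and it satisfies \eqref{energy} for $p\ge2$. By \eqref{BDG} and Gronwall's lemma, it is the only predictable solution with $\sup_s\|w(s)\|_{2,Q_x}<\infty$ for all $x$.

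For $p<2$ we use Lenglart's domination argument \cite{Len}. Fix $x$ and $\lambda>0$, and let
\[
T_\lambda=t\wedge\inf\Big\{s:\int_0^s\|S(r)\|_{H^{-1}(U_x)}dr\ge\lambda\Big\},\qquad w^\lambda=\cL(S\1_{[0,T_\lambda]}).
\]
By the locality of the It\^o integral, every term of the series for $w-w^\lambda=\cL(S\1_{(T_\lambda,t]})$ vanishes at time $s$ on $\{s\le T_\lambda\}$. In particular $w(s)=w^\lambda(s)$ on $\{\cA_x<\lambda\}$. The case $p=2$ applied to $w^\lambda$ now gives
\[
\PP\big(\|w(s)\|_{L^2(Q_x)}>\lambda\big)\le\PP(\cA_x\ge\lambda)+C\lambda^{-2}\,\E[\cA_x^2\wedge\lambda^2].
\]
Integrating against $p\lambda^{p-1}d\lambda$ proves \eqref{energy}.
\end{proof}

\subsection{Identification of the directional derivative}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(2)}]
For a process $a$, let $K_a(s)$ be the $\HH$-valued function on $\R^d$ defined by
\[
\langle K_a(s),g\rangle_\HH=\int_0^sG_{s-r}*\big(a(r)\,(\gamma*g(r))\big)\,dr\qquad(g\in\HH).
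\]
By \eqref{cone} and \eqref{HS},
\[
\|K_a(s)\|_{L^2(U_x(s);\HH)}^2=\int_0^s\sum_i\|G_{s-r}*(a(r)\se_i)\|_{L^2(U_x(s))}^2dr\lesssim\int_0^s\|a(r)\|_{L^2(U_x)}^2dr .
\]
We apply the chain rule at almost every point and differentiate the It\^o integrals \cite[Lemma 1.3.4]{Nualart}. By induction, the Picard iterates are differentiable, and
\[
Du_{n+1}=K_{\sigma(u_n)}+\cI\big(\sigma'(u_n)Du_n\big).
\]
The bound \eqref{mom} holds for $u_n$ uniformly in $n$. Hence the $\HH$-valued form of \eqref{BDG} gives
\[
\|Du_{n+1}(s)\|_{p,U_x(s)}^2\le C+C\int_0^s\|Du_n(r)\|_{p,U_x(r)}^2dr ,
\]
and these norms are bounded uniformly in $n$, $s$ and $x$. Since $u_n(s)\to u(s)$, weak compactness \cite[Lemma 1.5.3]{Nualart} shows that $u(s)$ is bounded in $\DD^{1,p}(L^2(U))$. By the chain rule, so is $\sigma(u(s))$, with $D\sigma(u)=\Sigma Du$. Differentiating the equation for $u$ gives
\begin{equation}\label{Du}
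Du=K_{\sigma(u)}+\cI(\Sigma Du).
\end{equation}

Let $g=Yg_0$, where $g_0=\1_{(s_1,s_2]}e$ with $e\in\HH_0$, and $Y$ is bounded and measurable at time $s_1$. Pairing \eqref{Du} with the deterministic $g_0$ shows that $D_{g_0}u=\cL(\sigma(u)(\gamma*g_0))$. This process vanishes up to time $s_1$, so multiplication by $Y$ commutes with the stochastic integral in its equation. This proves \eqref{Dg} for such $g$.

Linear combinations of these $g$ are dense among the predictable elements of $L^4(\Omega;\HH)$. At each time $s$, both sides of the first identity in \eqref{Dg} depend continuously on $g\in L^4(\Omega;\HH)$, as elements of $L^2(\Omega;L^2(Q_x))$. For the left side this follows from the bound on $Du$. For the right side it follows from \eqref{energy}, \eqref{HS} and \eqref{mom}. Hence \eqref{Dg} holds in general.
\end{proof}

\subsection{Proof of the technical lemma}\label{sub43}

\begin{proof}[Proof of Lemma \ref{Lmult}]
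Let $K_k$ be the closure of $U_k-U_0$. We define
\[
\rho(k)=\gamma(K_k)\ \text{ if (H1) holds},\qquad \rho(k)=\sup_y\int_{K_k}|y-z|^{2-d}\gamma(dz)\ \text{ otherwise}.
\]
Each $K_k$ meets a bounded number of unit cubes. So $\sum_{|k|\le R}\rho(k)\lesssim\Lambda_R$, by Lemma \ref{Lcov}(1) and, in the second case, (H2).

Let $x,y\in\Z^d$, $f\in C_c^\infty(U_x)$, and let $f'\in H^1\cap L^\infty$ have compact support in $U_y$. We claim that
\begin{equation}\label{bil}
|\langle fa,f'a'\rangle_0|\lesssim\rho(x-y)\,\|f\|_{H^1}\|a\|_{L^q(U_x)}\times
\begin{cases}\|f'\|_{H^1}\|a'\|_{L^q(U_y)},\\[2pt] \big(\|f'\|_{H^1}+\|f'\|_{L^\infty}\big)\|a'\|_{L^2(U_y)},\end{cases}
\end{equation}
where both bounds hold.

Under (H1) we have $q=d\vee3$, and Sobolev's inequality gives $\|fa\|_{L^2}\lesssim\|f\|_{H^1}\|a\|_{L^q(U_x)}$. So \eqref{bil} follows from \eqref{Young}.

In the other case $q=2$ and $d\ge4$. Let $\nu$ be the restriction of $\gamma$ to $K_{x-y}$. For $\phi\in C_c^\infty$, the duality between $\dot H^1$ and $\dot H^{-1}$ and Schur's test give
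\[
\Big(\int\phi^2d\nu\Big)^2\lesssim\|\nabla\phi\|_{L^2}^2\iint\frac{\phi(z)\phi(z')}{|z-z'|^{d-2}}\,\nu(dz)\nu(dz')\le\|\nabla\phi\|_{L^2}^2\,\rho(x-y)\int\phi^2d\nu .
\]
Applying this to translates and reflections, we get $\int\phi(z'\pm z)^2\nu(dz)\lesssim\rho(x-y)\|\phi\|_{H^1}^2$ for all $z'$. By approximation, the same holds for $\phi\in H^1$ and almost every $z'$. We may assume that $a$ and $a'$ vanish outside $U_x$ and $U_y$. The Cauchy--Schwarz inequality gives
\[
|\langle fa,f'a'\rangle_0|^2\le\iint f(z'+z)^2a'(z')^2\,dz'\,\nu(dz)\ \iint a(z')^2f'(z'-z)^2\,dz'\,\nu(dz),
\]
and \eqref{bil} follows.

To prove (1), choose for each $x\in I_R$ a function $f_x\in C_c^\infty(U_x)$ with $\|f_x\|_{H^1}\le1$, and $a_x$ with $\|a_x\|_{L^q(U_x)}\le1$. For real numbers $c_x$, the first bound in \eqref{bil} yields
\[
\Big|\sum_xc_x\int f_xa_x\,(\gamma*g)\Big|^2\le\|g\|_0^2\Big\|\sum_xc_xf_xa_x\Big\|_0^2\lesssim\|g\|_0^2\sum_{x,y}|c_xc_y|\rho(x-y)\lesssim\Lambda_R\|g\|_0^2\sum_xc_x^2 .
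\]
Taking the supremum over $c_x$, $f_x$ and $a_x$ gives (1).

To prove (2), take a smooth partition of unity $\chi_y=\chi(\cdot-y)$, $y\in\Z^d$, with $\chi\in C_c^\infty(U_0)$. By Lemma \ref{Lphi}, the functions $\chi_y\phi$ are uniformly bounded in $H^1\cap L^\infty$. We apply the second bound in \eqref{bil} with $f'=\chi_y\phi$ and sum over $y$.
\end{proof}

\end{document}
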